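\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\mathbf K}}
\newcommand{\A}{{\mathbf A}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Prescribed singularities at general points]{Plane curves with prescribed analytic singularities at general points: the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

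\begin{abstract}
Let $d\ge7$, and let $S_1,\dots,S_n$ be analytic types of plane curve singularities with $\mu(S_1)+\dots+\mu(S_n)\le d(d+3)/6$. We show that some irreducible plane curve of degree $d$ has singularities of these types at $n$ given general points and is smooth elsewhere. The bound is the best possible for each $d\ge7$, and we find the best bound for $d\le6$ as well. We also show that every analytic type $S$ occurs on an irreducible curve of degree at most $2.15\sqrt{\mu(S)}+1$.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\K$ is algebraically closed and has characteristic zero. An \emph{analytic type} is the class of a reduced singular germ $f\in\K[[x,y]]$ under coordinate changes and multiplication by units.

Which collections $S_1,\dots,S_n$ of singularities occur on an irreducible plane curve of degree $d$? For nodes, Severi \cite{Se} showed that the only restriction is $n\le(d-1)(d-2)/2$. For arbitrary types one looks for sufficient conditions on the total Milnor number $\mu=\sum\mu(S_i)$. Greuel, Lossen and Shustin \cite{GLS} found the first one of the right order in $d$, namely $\mu\le d^2/392$ for topological types. Lossen \cite{Lo} improved it to $\mu\le(d+2)^2/46$. Shustin \cite{Sh} then proved that
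$$\mu\le\frac{d^2-2d+3}{9}$$
is sufficient even for analytic types. To our knowledge this is the best published condition of this form; see the survey \cite{GS}.

One may ask, in addition, that the singularities lie at given general points. For nodes this problem was solved by Arbarello and Cornalba \cite{AC}, see also \cite{Tr}. The largest possible number of nodes is
$$\nu(d)=\left\lfloor\frac{d(d+3)}6\right\rfloor\quad(d=5\text{ or }d\ge7),\qquad \nu(3)=1,\quad\nu(4)=3,\quad\nu(6)=8 .$$
Mignon \cite{Mi} treated ordinary singularities of bounded multiplicity in large degree. Our main result says that the bound for nodes holds for all singularities.

\begin{theorem}\label{thm1}
Let $d\ge3$, and let $S_1,\dots,S_n$ be analytic types with
\begin{equation}\label{main}
\sum_{i=1}^n\mu(S_i)\le\nu(d).
\end{equation}
Then for general points $z_1,\dots,z_n\in\P^2$ there is a reduced irreducible curve of degree $d$ which has type $S_i$ at $z_i$ for each $i$ and is smooth elsewhere. For no $d$ can $\nu(d)$ be replaced by $\nu(d)+1$.
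\end{theorem}

Thus the coefficient of $d^2$ rises from $1/9$ to $1/6$ while the positions of the points are prescribed. There is no restriction on the individual singularities. The optimality refers to prescribed positions. If the positions are left free, the best bound lies between $\nu(d)$ and $(d-1)(d-2)/2$, and we do not determine it.

For a single singularity, the degree bound $14\sqrt\mu$ of \cite{GLS} was lowered to $3\sqrt\mu-1$ in \cite{Sh}. We obtain

\begin{theorem}\label{thm2}
Every analytic type $S$ occurs as the only singularity of a reduced irreducible plane curve of degree at most $2.15\sqrt{\mu(S)}+1$.
\end{theorem}

We do not claim that $2.15$ is optimal. The germs $y^m-x^{2m}$ show that it cannot be replaced by a number below $\sqrt2$.

\section{Plan of the Proof}

As in \cite{GLS}, we encode the singularities in a zero-dimensional scheme $Z$ and study the curves of degree $d$ through $Z$. From \cite{Sh} we take the idea of choosing $Z$ general in its isomorphism class and examining its Castelnuovo function by means of Davis' lemma \cite{Da}. It is shown in \cite{Sh} that $h^1(\kj_Z(d))$ then vanishes for $d\ge\frac4{\sqrt3}\sqrt{\deg Z}$, and that two fat points prevent any coefficient below $2$. Theorem \ref{thm1} needs the coefficient $\sqrt3$. The new element of our proof is that only a line meeting $Z$ in a long subscheme can obstruct this value. There are three steps.

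{\it Step 1}. To each analytic type we attach an ideal whose general element has that type. Except for nodes and cusps, its colength is at most $2\mu$ (Section \ref{sec:local}).

{\it Step 2}. We differentiate the curves through $Z$ with respect to the position of $Z$, a device familiar from Terracini's lemma and from \cite{EKL}. This shows that the Castelnuovo function falls by at least two at each step, unless a line is a fixed component. The required $h^1$-vanishing follows (Section \ref{sec:van}).

{\it Step 3}. Cusps and nodes are added one at a time (Sections \ref{sec:jets} and \ref{sec:proof}). For nodes we follow the classical study of tangent hyperplanes, as in \cite{AC,CC}. The final linear system may consist of a single curve, so Bertini's theorem does not apply. Instead we move $Z$ once more to prove irreducibility and to exclude further singular points.

\section{Ideals Attached to an Analytic Type}\label{sec:local}

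Let $\ko=\K[[x,y]]$, with maximal ideal $\fm$, and let $f\in\ko$ be a reduced singular germ of multiplicity $m$ with $r$ branches. Let $m'$ be the largest multiplicity of its strict transform after one blowing-up. Let $\bar A$ be the normalization of $A=\ko/\langle f\rangle$, let $\fc\subset A$ be the conductor, and let $\fa\subset\ko$ be its preimage. We use the following standard facts, see \cite{Ca}:
$$\mu=2\delta-r+1,\qquad\delta\ge\binom m2+\binom{m'}2,\qquad\dim\ko/\fa=\delta,\qquad\fa\subset\fm^{m-1}.$$
If the line $x=0$ is not tangent to $f$, and $t$ is a parameter on each branch, then
$$\dim\ko/\langle f,f_y\rangle=\mu+m-1,\qquad f_y\bar A=\frac{dx}{dt}\,\fc .$$

\begin{definition}
For an analytic type $S$ we choose an equation $f$ and an ideal $I=I(S)$ containing $f$ as follows.
\begin{enumerate}
\item[(a)] For $A_k$, let $f=y^2-x^{k+1}$ and $I=\langle y^2,\,x^{\lceil(k+1)/2\rceil}y,\,x^{k+1}\rangle$.
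\item[(b)] For an ordinary triple point, let $f$ be a cubic form and $I=\fm^3$.
\item[(c)] For an ordinary quadruple point, let $f$ be a quartic form and $I=\langle f\rangle+\fm^5$.
\item[(d)] Otherwise, let $f$ be a Weierstrass polynomial of degree $m\ge3$ in $y$, and $I=\langle f\rangle+f_y\fa$.
\end{enumerate}
The {\bf principal part} of $g\in I$ is, in case (a), its part of weight $1$ for the weights $\frac1{k+1},\frac12$ of $x,y$. In the other cases it is the homogeneous part of degree $m$. We call $g$ {\bf non-degenerate} if its principal part is non-zero and, in cases (a) and (b), has no multiple factor. Let $I'\subset I$ be the ideal of elements with principal part zero.

Finally, put $I^-=\fm$ for a node $A_1$, put $I^-=\langle y^2,xy,x^3\rangle$ for a cusp $A_2$, and put $I^-=I$ for all other types.
\end{definition}

The dimension of $I/I'$ is $3$ for $A_k$ with $k$ odd, $2$ for $A_k$ with $k$ even, $4$ in case (b), and $1$ in cases (c) and (d). For (d), note that $f_y\fa\subset\fm^{m+1}$. The degenerate elements of $I$ are the zeros of a non-zero polynomial $\Delta$ on $I/I'$. We always have $\fm I\subset I'$, and except for the node we have $\fm I^-\subset I'$.

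The next lemma rests on the classical principle that a parametrization of a curve germ matters only modulo the conductor.

\begin{lemma}\label{det}
If $g\in I$ is non-degenerate, there is an automorphism $\theta$ of $\ko$ with $\theta(I)=I$ and $\theta(\langle g\rangle)=\langle f\rangle$. In particular, $g$ has type $S$.
\end{lemma}

\begin{proof}
An ordinary singularity of multiplicity at most $4$ is carried to its tangent cone by an automorphism tangent to the identity. Together with a linear change for the node and for (b), this settles the node and cases (b), (c). For $A_k$ with $k\ge2$, apply Weierstrass preparation, complete the square in $y$, and multiply $x$ by a unit. These operations preserve $I$.

In case (d) we may assume that $g=f+f_yh$ with $h\in\fa$. Let $y_1,\dots,y_m$ be the Puiseux roots of $f$. They have order at least $1$ in $x$. Let $c$ generate $\fc$ as an ideal of $\bar A$, and let $\fr$ be the radical of $\bar A$. Since $dx/dt$ has order less than $1$ in $x$ and $m\ge3$, the value of $c$ at $y_i$ satisfies
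$$\ord_x c>\sum_{j\ne i}\ord_x(y_i-y_j)-1\ge\max_{j\ne i}\,\ord_x(y_i-y_j).$$
For a variable $\zeta$, write
\begin{equation}\label{taylor}
\begin{gathered}
f(x,y+c\zeta)=cf_yP(\zeta),\qquad f_y(x,y+c\zeta)=f_yP'(\zeta),\\
h(x,y+c\zeta)=c\,Q(\zeta).
\end{gathered}
\end{equation}
At $y_i$ we have $P=\zeta\prod_{j\ne i}\bigl(1+c\zeta/(y_i-y_j)\bigr)$. Hence $P\in\bar A[\zeta]$ and $P\equiv\zeta\bmod\fr$. Since $h\in\fa\subset\fm^2$, the series $Q$ has coefficients in $\bar A$ tending to zero, and $Q\equiv h/c\bmod\fr$.

Thus $P+P'Q\equiv\zeta+h/c\bmod\fr$, and by Hensel's lemma $P+P'Q$ has a root $\zeta\in\bar A$. Lift $c\zeta\in\fc$ to $\eta\in\fa\subset\fm^2$, and put $\theta(x)=x$, $\theta(y)=y+\eta$. Then $f$ divides $\theta(g)$. The quotient is a unit, because both have multiplicity $m$.

The formulae (\ref{taylor}) hold for every $h\in\fa$. They show that the image of $\theta(I)$ in $A$ lies in $f_y\fc$. So $\theta(I)\subset I$, and the two ideals have the same colength.
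\end{proof}

Put $\chi(j)=0$ for $j\le3$, $\chi(4)=1$, and $\chi(j)=(j-1)(j-4)/2$ for $j\ge5$.

\begin{lemma}\label{len}
Every type satisfies
\begin{enumerate}
\item[(i)] $\mu\ge(m-1)^2+(m'-1)^2$,
\item[(ii)] $\dim\ko/I\le\frac32(\mu+\sqrt\mu)$,
\item[(iii)] $\dim\ko/I^-\le2\mu-\chi(m)-\chi(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the facts above and $r\le m$. In cases (a), (b), (c) the colength of $I$ is $\lfloor(3k+4)/2\rfloor$, $6$, $14$, while $\mu=k,4,9$. The colength of $I^-$ is $1$ for the node and $4$ for the cusp. This gives (ii) and (iii) in these cases.

In case (d) the colength is $(\mu+m-1)+\delta\le\frac32\mu+\frac32(m-1)$, which gives (ii). Moreover,
$$2\mu-\dim\ko/I=\delta-r-m+2\ge\frac{(m-1)(m-4)}2+\binom{m'}2+(m-r).$$
For $m\ge5$ this proves (iii). For $m=3,4$ the first term on the right is $\chi(m)-1$. The singularity is then not ordinary, so $m'\ge2$ or $r<m$. Hence the other two terms add up to at least $\chi(m')+1$.
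\end{proof}

The last lemma of this section will be used to prove irreducibility.

\begin{lemma}\label{fields}
Let $f=f_1f_2$ with $f_1,f_2\in\fm$, and let $\iota=\dim\ko/\langle f_1,f_2\rangle$. There is a vector space $\Xi$ of formal vector fields such that $\xi f\notin I+\langle f_1\rangle$ for all non-zero $\xi\in\Xi$, and
$$\dim\Xi\ge\iota\ \text{ in cases (a), (d)},\qquad\dim\Xi\ge\iota-1\ \text{ in cases (b), (c)}.$$
\end{lemma}

\begin{proof}
In case (a), $k$ is odd, and $I=\langle f\rangle+f_y\fa$ just as in case (d). Suppose that $uf_y\in I+\langle f_1\rangle$. As $f_y$ is not a zero divisor modulo $f_1$, we get $u\in\fa+\langle f_1\rangle$. Now $\fa\subset\langle f_1,f_2\rangle$, because the latter ideal gives the conductor of $A\subset\ko/\langle f_1\rangle\times\ko/\langle f_2\rangle$. So we may take the fields $u\partial_y$, with $u$ in a linear complement of $\langle f_1,f_2\rangle$.

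In cases (b), (c) we may assume that $f_1,f_2$ are forms, and $I+\langle f_1\rangle=\langle f_1\rangle+\fm^{2m-3}$. Let $\xi$ have polynomial coefficients of degree at most $m-3$. Then $\xi f$ lies in this ideal only if $f_1$ divides $\xi f_1$. For $m=3$ we have $\iota=2$, and the classes of $\xi f_1$ modulo $f_1$ form a non-zero space. For $m=4$ and $\deg f_1=1,2,3$ we have $\iota=3,4,3$, and this space has dimension at least $2,4,2$.
\end{proof}

\section{$h^1$-Vanishing for Schemes in General Position}\label{sec:van}

Let $I_1,\dots,I_n\subset\fm$ be ideals which contain $\fm^q$ for some $q\ge2$. A {\bf position} is a tuple $\varphi=(\varphi_1,\dots,\varphi_n)$ of polynomial maps $\A^2\to\A^2\subset\P^2$ of degree at most $q$, with invertible differentials at $0$ and distinct points $z_i=\varphi_i(0)$. The positions form an open subset of an affine space. Each one defines a scheme $Z=Z_\varphi$, whose ideal at $z_i$ consists of the germs $g$ with $g\circ\varphi_i\in I_i$.

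Over the open set where $h^0(\kj_{Z_\varphi}(k))$ is minimal, the pairs $(\varphi,F)$ with $F\in H^0(\kj_{Z_\varphi}(k))$ form a vector bundle $\ke_k$. Throughout, $\varphi$ is general. In particular it lies in all these open sets, which impose no condition for large $k$.

\begin{lemma}\label{move}
Let $(\varphi,F)\in\ke_k$, and let $\xi_i$ be a formal vector field at $z_i$ for each $i$. Then $\ke_k$ has a tangent vector $(\dot\varphi,\dot F)$ at $(\varphi,F)$ such that $\dot F+\xi_iF$ lies in the ideal of $Z$ at $z_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $\dot\varphi_i$ be the $q$-jet of $\xi_i\circ\varphi_i$. Lift $\dot\varphi$ to the bundle $\ke_k$, and differentiate the relations $F\circ\varphi_i\in I_i$.
\end{proof}

Since $F$ vanishes on $Z$, the existence of such an $\dot F\in H^0(\ko_{\P^2}(k))$ does not depend on the local trivializations of $\ko_{\P^2}(k)$. We may therefore use it with any line $H$ disjoint from $Z$ as the line at infinity.

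Let $R_k=H^0(\ko_H(k))$ be the space of binary forms of degree $k$, and let $T_k\subset R_k$ be the image of $H^0(\kj_Z(k))$. The {\bf Castelnuovo function} of $Z$ is
$$h(k)=k+1-\dim T_k=h^1(\kj_Z(k-1))-h^1(\kj_Z(k)),\qquad k\ge0 .$$
It does not depend on $H$, and $\sum h(k)=\deg Z$. Let $\reg Z$ be the least $k$ with $h(k)=0$. For $k\ge\reg Z$ we have $h(k)=0$, hence $h^1(\kj_Z(k-1))=0$. By Castelnuovo--Mumford regularity, $\kj_Z(k)$ is then globally generated. The same holds for every subscheme of $Z$.

\begin{lemma}\label{slope}
Suppose that $T_k\ne0$ and $v=h(k+1)>0$. Then $h(k)\ge v+1$. If $h(k)=v+1$, there is a line $\Lambda$ with
$$\sum_{j\ge0}\min\{h(j),v\}\le v\deg(Z\cap\Lambda).$$
\end{lemma}

\begin{proof}
{\it Step 1}. A non-zero subspace $W\subset R_k$ satisfies $\dim R_1W\ge\dim W+1$, with equality only if $W=pR_e$ for some form $p$ and some $e$. Indeed, the kernel of $W\otimes\ko_H\to\ko_H(k)$ is a sum of $\dim W-1$ line bundles $\ko_H(-a_i)$ with $a_i\ge1$, and
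$$\dim R_1W=2\dim W-\#\{i\mid a_i=1\}.$$
If all $a_i=1$, the image is a line bundle of degree $\dim W-1$, and $W$ is its full space of sections.

{\it Step 2}. Put $U=\partial_xT_k+\partial_yT_k$ and $W=R_1U$. Apply Lemma \ref{move} with all $\xi_i$ equal to one field $\xi=u\partial_x$ or $\xi=u\partial_y$, where $u\in R_2$. The polynomial $\xi F+\dot F$ vanishes on $Z$ and has degree at most $k+1$, while $\deg\dot F\le k$. Its part of degree $k+1$ shows that
$$R_1W=R_2U\subset T_{k+1}.$$
By Euler's formula $T_k\subset W$. The inclusion is strict, since $R_k$ is an irreducible $\mathfrak{gl}_2$-module and $0\ne T_k\ne R_k$. By Step 1, $\dim T_{k+1}\ge\dim T_k+2$, that is, $h(k)\ge v+1$.

Suppose that equality holds. Then $T_k$ is a hyperplane in $W=pR_e$, and $T_{k+1}=pR_{e+1}$ with $\deg p=v$. Every element of $U$ is divisible by $p$. Hence every element of $T_k$ is divisible by $p\,p_{\rm red}$, where $p_{\rm red}$ is the product of the distinct linear factors of $p$. As $T_k$ is a non-zero hyperplane in $W$, we get $\deg p_{\rm red}=1$.

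For general $H$, the greatest common divisor $p$ of $T_{k+1}$ is cut out by the fixed divisor of $|\kj_Z(k+1)|$. That divisor is therefore $v\Lambda$ for a line $\Lambda$.

{\it Step 3}. The rest is a case of Davis' lemma. Let $Z'=Z:\Lambda^v$ be the residual scheme, with Castelnuovo function $h'$. For $j\le k+1$ we have $H^0(\kj_Z(j))=\Lambda^vH^0(\kj_{Z'}(j-v))$. Hence $h'(j-v)=h(j)-v$ for $v\le j\le k+1$, and in particular $h'(k+1-v)=0$. For all other $j$ we have $h(j)\le v$. Consequently
\[
\sum_j\min\{h(j),v\}=\deg Z-\deg Z'=\sum_{i=0}^{v-1}\deg\bigl((Z:\Lambda^i)\cap\Lambda\bigr)\le v\deg(Z\cap\Lambda).\qedhere
\]
\end{proof}

\begin{proposition}\label{ineq}
Let $Z$ be in general position, and let $\sigma$ be an integer with $\deg(Z\cap\Lambda)\le\sigma$ for all lines $\Lambda$. Put $L=\reg Z$ and $t=\max\{2,\,2\sigma-L\}$. Then
$$12\deg Z\ge4L(L+1)-t(t-2).$$
\end{proposition}

\begin{proof}
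For $i\ge1$ put $w_i=\#\{j\mid h(j)\ge i\}$. Then $w_1=L$ and $\sum w_i=\deg Z$. As long as $T_j=0$ we have $h(j)=j+1$. Once $T_j\ne0$, the function $h$ decreases strictly until it vanishes, by Lemma \ref{slope}. So each positive value is taken at most twice, and $w_{i+1}\ge w_i-2$.

If $w_{v+2}=w_v-4$, then the values $v+1$ and $v$ are both taken in the decreasing range, at consecutive arguments. In that case Lemma \ref{slope} gives
\begin{equation}\label{layers}
w_1+\dots+w_v\le v\sigma .
\end{equation}

Let $a\ge0$ be the least integer such that $L-3a\le2$ or $w_{2a+3}=w_{2a+1}-4$, and put $u=L-3a\ge0$. For $j\le a$ we have $w_{2j+1}\ge L-3j$ and $w_{2j+2}\ge L-3j-2$. Therefore
$$\sum_{i\le2a}w_i\ge a(L+u+1)=\frac{L(L+1)-u(u+1)}3,$$
$$\sum_{i>2a}w_i\ge\sum_{i\ge0}\max\{u-2i,0\}\ge\frac{u(u+2)}4 .$$
Adding, we find $12\deg Z\ge4L(L+1)-u(u-2)$.

It remains to show that $u\le t$. If $u>2$, then (\ref{layers}) holds for $v=2a+1$, and
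$$(2a+1)\sigma\ge a(L+u+1)+u=\frac{(2a+1)(L+u)-a}2 .$$
Hence $2\sigma>L+u-1$, that is, $u\le2\sigma-L$.
\end{proof}

For two fat points of equal multiplicity, Proposition \ref{ineq} is an equality.

From now on we fix types $S_1,\dots,S_n$, $n\ge1$, with total Milnor number $\mu$. We write $Z$ and $Z^-\subset Z$ for the schemes defined by the ideals $I(S_i)$ and $I^-(S_i)$ in the same general position.

\begin{lemma}\label{lines}
There is an integer $\sigma$ such that $\deg(Z\cap\Lambda)\le\sigma$ for all lines $\Lambda$, $(\sigma-2)^2\le2\mu$, and
$$\gamma:=2\mu-\deg Z^-\ge\max\Bigl\{0,\ \sigma-6,\ \frac{(\sigma-2)(\sigma-8)}4\Bigr\}.$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the largest of the numbers $m_i+m_j$ $(i\ne j)$ and $m_i+m_i'$. At $z_i$ the scheme $Z$ lies on the curve germ $C_i$ which is the image of $\{f=0\}$ under $\varphi_i$. Since the $2$-jets of the $\varphi_i$ are general, we may assume the following: no three $z_i$ are collinear; a line through two of them is transversal to both germs; and no line contains a point of $C_i$ in the second infinitesimal neighbourhood of $z_i$. Hence $\deg(Z\cap\Lambda)\le\sigma$.

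The other claims follow from Lemma \ref{len} (i), (iii) by convexity, because $\chi(j)\ge j-3$ and $\chi(j)\ge(j-1)(j-4)/2$ for all $j\ge1$.
\end{proof}

Put $N=d(d+3)/2$ and $\nu=\nu(d)$, so that $3\nu\le N$. We shall use the following values.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
d&4&5&6&7&8&9\\\hline
N&14&20&27&35&44&54\\
\nu&3&6&8&11&14&18
\end{array}
\end{equation}

\begin{proposition}\label{regular}
If $d\ge4$ and $\mu\le\nu(d)$, then $\reg Z^-\le d$.
\end{proposition}

\begin{proof}
Suppose that $\reg Z^-\ge d+1$, and put $t=\max\{2,\,2\sigma-d-1\}$. Proposition \ref{ineq} gives $12(2\mu-\gamma)\ge4(d+1)(d+2)-t(t-2)$, that is,
\begin{equation}\label{contra}
t(t-2)\ge8+12\gamma+8(N-3\mu).
\end{equation}
In particular $t=2\sigma-d-1\ge4$.

Let $\sigma\le6$. Then $d\le7$, and $N-3\mu\ge2$ by (\ref{table}). So (\ref{contra}) gives $t\ge6$, which forces $\sigma=6$ and $d\le5$. But $\sigma=6$ implies $\mu\ge8>\nu(d)$.

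Let $\sigma\ge7$. Then $d(d+3)\ge6\mu\ge3(\sigma-2)^2>\sigma(\sigma+3)$. Hence $d\ge\sigma+1$ and $t\le\sigma-2$. Now (\ref{contra}) gives $\sigma(\sigma-6)\ge12\gamma$. From $\gamma\ge\sigma-6$ we get $\sigma\ge12$. From $4\gamma\ge(\sigma-2)(\sigma-8)$ we get $\sigma^2-12\sigma+24\le0$. These two inequalities are incompatible.
\end{proof}

\section{Linear Systems at a General Point}\label{sec:jets}

For a subspace $V\subset H^0(\ko_{\P^2}(d))$ and a point $z\in\A^2$, let $V^k(z)$ consist of the members of $V$ of multiplicity at least $k$ at $z$. We let $z$ vary in the open set where the dimensions of all $V^k(z)$ are minimal. The following lemma belongs to the classical theory of fundamental forms, see \cite{GH}. We include a proof.

\begin{lemma}\label{jets}
Let $\dim V=\rho+2\ge4$, and let $z$ be general.
\begin{enumerate}
\item[(i)] If $\rho>d$, the ideal $\langle l^2\rangle+\fm_z^3$ imposes five independent conditions on $V$ for a general line $l$ through $z$.
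\item[(ii)] Suppose that some member of $V$ has a node at $z$. Then $V^2(z)$ has codimension $3$ in $V$. The closure $W$ of the union of the spaces $V^2(z)$ is an irreducible hypersurface, and it is not invariant under translation by any non-zero subspace of $V$.
\item[(iii)] Suppose that no member of $V$ has a node at $z$. Then there is an irreducible curve $\Gamma$ through $z$, of degree at most $d/\rho$, such that a general member of $V^2(z)$ coincides with $2\Gamma$ near $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_k=V^k(z)/V^{k+1}(z)\subset R_k$ be the space of leading forms of order $k$. Take a local section $F_z$ of the bundle $V^k$, with leading form $p\in G_k$, and differentiate it with respect to the parameter $z$ in a direction $\xi$. The Taylor expansion of $F_z$ at $z$ shows:
\begin{equation}\label{deriv}
\text{the derivative lies in $V^{k-1}(z)$, and its class in $G_{k-1}$ is $-\partial_\xi p$.}
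\end{equation}
Thus $G_{k-1}$ contains the partial derivatives of all elements of $G_k$. Since $\dim V\ge4$, it follows that $G_2\ne0$.

Suppose that $\dim G_2=1$. A binary form with linearly dependent partial derivatives is a power of a linear form. By induction, $\dim G_k\le1$ for all $k\ge2$. Hence $\dim V/V^\rho(z)\le\rho+1$, so that $V^\rho(z)\ne0$ and $\rho\le d$.

(i) By the last paragraph $\dim G_2\ge2$. So $G_0=R_0$, $G_1=R_1$, and $G_2+\K l^2=R_2$ for general $l$.

(ii) Again $G_0=R_0$ and $G_1=R_1$. Consider the map $(z,F)\mapsto F$ from the bundle $V^2$ to $V$. If $F$ has a node at $z$, then by (\ref{deriv}) its differential has image $V^1(z)$. Hence $W$ is a hypersurface, with tangent space $V^1(z)$ at a general such $F$. A subspace whose translations preserve $W$ lies in $V^1(z)$ for general $z$, and is therefore zero.

(iii) Every pencil of binary quadratic forms contains a non-degenerate form. So $G_2=\K l^2$ for a linear form $l$, and $G_k\subset\K l^k$ for all $k\ge2$. By (\ref{deriv}), the differential of the map $z\mapsto(V^2(z),V^3(z),\dots)$ to the flag variety kills the direction $\xi$ with $\partial_\xi l=0$. As the characteristic is zero, the map is constant along an irreducible curve $\Gamma$ through $z$. For $k\ge2$, every member of $V^k(z)$ thus contains $k\Gamma$. Now use $V^\rho(z)\ne0$ and $G_2\ne0$.
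\end{proof}

\section{Curves with a Single Singular Point}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Z$ be defined by $I(S)$ in general position at a point $z$, and put $s=\sqrt{\mu(S)}$. By Lemmas \ref{len} and \ref{lines}, $12\deg Z\le18s^2+18s$ and $\sigma\le\sqrt2\,s+2$. If $\reg Z\ge2.15s+1$, then $t\le0.68s+3$ in Proposition \ref{ineq}, and
$$12\deg Z\ge(18.49s^2+25.8s+8)-(0.4624s^2+2.72s+3)>18s^2+18s .$$
This is a contradiction. Hence $\reg Z\le d:=\lfloor2.15s+1\rfloor$. Note that $d>2.15s>s+1\ge m$.

The sheaf $\kj_Z(d)$ is globally generated. So a general member of $|\kj_Z(d)|$ has type $S$ at $z$ by Lemma \ref{det}, and it is smooth elsewhere by Bertini's theorem.

If it were reducible, the system would be composed with a pencil. The system restricts to the complete system on a general line, so that line meets a general curve of the pencil only once. The members would then be unions of $d$ lines through the base point $z$. This contradicts $d>m$.
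\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

For $d=3$ the existence statement concerns a cubic with at most one node, and the case $n=0$ is trivial. So in Steps 1--4 we assume $d\ge4$ and $n\ge1$.

Number the nodes first. Let $Z_0\subset Z$ be the part which belongs to the non-nodal types, and let $\mu_0$ be their total Milnor number. Let $Z_j$ be the union of $Z_0$ and the components of $Z$ at the nodes $z_1,\dots,z_j$. By Lemma \ref{len} (iii), and since the ideal of a cusp has colength $5$,
\begin{equation}\label{z0}
\deg Z_0\le\tfrac52\mu_0,
\end{equation}
with equality only if all non-nodal types are cusps. We first prove by induction on $j$:
\begin{itemize}
\item[$(*_j)$] $h^1(\kj_{Z_j}(d))=0$, and a general element of $H^0(\kj_{Z_j}(d))$ is non-degenerate at each point of $Z_j$.
\end{itemize}

\smallskip
{\it Step 1. Proof of $(*_0)$.} Fix a point $z_i$ of $Z_0$, and let $X$ be obtained from $Z_0$ by replacing $I(S_i)$ with $I'(S_i)$. It suffices to show that $h^1(\kj_X(d))=0$, for then $H^0(\kj_{Z_0}(d))$ maps onto $I(S_i)/I'(S_i)$.

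Let $Y\subset X$ be the part supported at $z_i$ and at the points which are not cusps. Let $Y^-$ be the part of $Z^-$ with the same support. By Proposition \ref{regular}, $\kj_{Y^-}(d)$ is globally generated and has $h^1=0$. The two schemes differ only at $z_i$, where $\fm I^-\subset I'\subset I^-$. Hence $h^1(\kj_Y(d))=0$.

We add the remaining cusps to $Y$ one at a time. The colengths found in Section \ref{sec:local} give $\deg X\le\frac52\nu+2$. Also $\frac52\nu\le N-d$: this follows from $3\nu\le N$ for $d\ge9$, and from (\ref{table}) otherwise. So before each addition the space of sections has dimension at least
$$N+1-(\deg X-5)\ge d+4 .$$
By Lemma \ref{jets} (i), each cusp imposes five independent conditions. Thus $h^1(\kj_X(d))=0$.

\smallskip
{\it Step 2. Adding a node.} Assume $(*_{j-1})$, and put $V=H^0(\kj_{Z_{j-1}}(d))$. Then $\dim V=\rho+2$, where $\rho=N+2-\deg Z_0-3j$. From (\ref{z0}) and $\mu_0+j\le\nu$ we get
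\begin{align}
\rho&\ge N-3\nu+2+\tfrac12\mu_0,\label{rho1}\\
\rho&\ge N-\tfrac52\nu+2-\tfrac12j\ \ge\ \tfrac16N+2-\tfrac12j.\label{rho2}
\end{align}
In particular $\rho\ge2$. We claim that case (iii) of Lemma \ref{jets} does not occur at $z=z_j$.

Suppose it does. The pairs consisting of a general position of $Z_j$ and an element $F\in H^0(\kj_{Z_j}(d))$ form an irreducible variety, on which the permutations of the $j$ nodes act. Hence, for a general pair, each of $z_1,\dots,z_j$ lies on a unique component of $F$. These components are double and have the same degree $e\le d/\rho$. By the same symmetry, they are either pairwise distinct or all equal. If they are distinct, then $2ej\le d$. If they are equal, a curve of degree $e$ passes through $j$ general points, so $j\le e(e+3)/2$. For $e=1$ the latter gives $j\le2\le d/2$. This leaves two cases.

\emph{Case A: $j\le d/2$.} For $d\ge10$, (\ref{rho2}) gives $\rho\ge d^2/12+2>d$, which is impossible. For $d=4,\dots,9$, the first inequality in (\ref{rho2}) gives
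$$\rho\ge7.5,\ \ 6,\ \ 7.5,\ \ 8,\ \ 9,\ \ 9,$$
respectively. Since $\rho\le d$, we must have $d=\rho=9$ and equality throughout. So $j=4$, and $Z_0$ consists of seven cusps. The proof of Lemma \ref{jets} gives a non-zero member of $V$ of multiplicity $9$ at the general point $z_j$. It is a union of nine lines through $z_j$, and must contain doubly the seven lines joining $z_j$ to the cusps. This is absurd.

\emph{Case B: $2\le e\le d/\rho$ and $j\le e(e+3)/2$.} For $d\le6$, (\ref{rho1}) and (\ref{table}) give $\rho>d/2$, a contradiction. For $d\ge7$, (\ref{rho2}) gives
$$N\le\tfrac32e(e+3)+\frac{6d}e-12 .$$
The right-hand side is convex in $e\in[2,d/2]$. Its values at the endpoints are $3d+3$ and $\frac38d^2+\frac94d$. Both are less than $N$, again a contradiction.

So case (ii) of Lemma \ref{jets} holds. Therefore $h^1(\kj_{Z_j}(d))=0$, and a general section has a node at $z_j$.

Suppose that the general section is degenerate at a point $z_i$ of $Z_{j-1}$. Then the polynomial $\Delta$ of $S_i$ vanishes on the hypersurface $W$. By $(*_{j-1})$ it does not vanish on all of $V$. So $W$ is a component of $\{\Delta=0\}$, and is invariant under translation by the kernel of $V\to I(S_i)/I'(S_i)$. This kernel is non-zero. Indeed, $\dim V\ge4+\mu_0/2$ by (\ref{rho1}), whereas $\dim I/I'\le3$ except in case (b), where $\dim I/I'=4$ and $\mu_0\ge4$. This contradicts Lemma \ref{jets} (ii), and $(*_j)$ is proved.

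\smallskip
Let now $(\varphi,F)$ be a general point of the bundle $\ke=\ke_d$ for the whole scheme $Z$. By Lemma \ref{det}, the curve $F$ has type $S_i$ at $z_i$ for every $i$. As $\ke$ dominates $(\P^2)^n$, it remains to show that $F$ has no other singular point and is irreducible.

\smallskip
{\it Step 3. There are no other singular points.} By Lemma \ref{move}, the components $\dot F$ of the tangent vectors to $\ke$ at $(\varphi,F)$ include all sections which lie in $\kj_{Z,z_i}+\langle F_x,F_y\rangle$ at each $z_i$. This ideal corresponds to $\fm$ at a node and to $\langle y,x^2\rangle$ at a cusp. So every element of $H^0(\kj_{Z^-}(d))$ occurs as some $\dot F$.

Suppose that the general $F$ has a singular point $p\ne z_1,\dots,z_n$. Then some irreducible variety of such triples $(\varphi,F,p)$ dominates $\ke$. At a general triple, its tangent space maps onto that of $\ke$. Differentiating $F(p)=0$ and using $dF(p)=0$, we find $\dot F(p)=0$ for all $\dot F$. Thus $p$ is a base point of $|\kj_{Z^-}(d)|$. This is impossible, since $\kj_{Z^-}(d)$ is globally generated by Proposition \ref{regular}. In particular, $F$ is reduced.

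\smallskip
{\it Step 4. Irreducibility.} Suppose that the general $F$ is a product $F_1F_2$ of factors of degrees $1\le a\le b$. As in Step 3, we may assume that every tangent vector to $\ke$ at $(\varphi,F)$ has
$$\dot F=\dot F_1F_2+F_1\dot F_2,\qquad\deg\dot F_1\le a,\quad\deg\dot F_2\le b .$$
The points of $F_1\cap F_2$ are among the $z_i$. Let $\iota_i$ be the local intersection numbers, so that $\sum\iota_i=ab$. Let $k$ be the number of these points which are ordinary triple or quadruple points.

By Lemmas \ref{det} and \ref{fields}, there is a space $\Xi$ of tuples $(\xi_i)$ of vector fields, of dimension at least $ab-k$, with the following property: if $\xi_iF\in\kj_{Z,z_i}+\langle F_1\rangle$ for all $i$, then $(\xi_i)=0$. Choose the tangent vector of Lemma \ref{move}, and $\dot F_1,\dot F_2$, linearly in $(\xi_i)\in\Xi$. If $\dot F_1\in\K F_1$, then $F_1$ divides $\dot F$, and so $(\xi_i)=0$. Hence $\Xi$ embeds in $H^0(\ko_{\P^2}(a))/\K F_1$.

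At every point we have $\iota_i\le\delta(S_i)\le\mu(S_i)$, and at the $k$ special points we have $2\le\iota_i\le\mu(S_i)-2$. Altogether,
$$ab-k\le\frac{a(a+3)}2,\qquad 2k\le ab,\qquad ab+2k\le\nu .$$
The first two inequalities give $c:=b-a\le3$. The first and third give $3ab\le a(a+3)+d(d+3)/6$. With $d=2a+c$ this reads
$$8a(a-3)+c(14a-c-3)\le0 .$$
The only solutions with $0\le c\le3$ and $d\ge4$ are $(a,b)=(2,2)$ and $(3,3)$. In both cases $ab>\nu(d)$, a contradiction. So $F$ is irreducible.

\smallskip
{\it Step 5. The bound is sharp.} This part is classical. Take $n=\nu(d)+1$ nodes. For $d\le5$ their number exceeds $(d-1)(d-2)/2$. For $d\ge7$, the irreducible curves of degree $d$ with $n$ nodes form a family of dimension $N-n<2n$ by \cite{Se}, so the nodes cannot be general. For $d=6$, an irreducible sextic with nodes at nine general points would cut out the divisor $2\sum z_i$ on the smooth cubic through them. For general points of the cubic this divisor does not belong to $|\ko(6)|$. \qed

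\begin{remark}
Each ideal $I(S)$ is contained in $\langle f,f_x,f_y\rangle$. By Lemma \ref{det}, the Tjurina scheme of our curve is thus contained in $Z$, and imposes independent conditions in degree $d$. Hence the equianalytic family is smooth of the expected dimension at this curve \cite{GK}.
\end{remark}

\begin{thebibliography}{GLS}

\bibitem[AC]{AC} E.~Arbarello, M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[Ca]{Ca} E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge Univ. Press, 2000.

\bibitem[CC]{CC} L.~Chiantini, C.~Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem[Da]{Da} E.~D.~Davis, \emph{$0$-dimensional subschemes of $\P^2$: new application of Castelnuovo's function}, Ann. Univ. Ferrara \textbf{32} (1986), 93--107.

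\bibitem[EKL]{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[GH]{GH} P.~Griffiths, J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 355--452.

\bibitem[GK]{GK} G.-M.~Greuel, U.~Karras, \emph{Families of varieties with prescribed singularities}, Compositio Math. \textbf{69} (1989), 83--110.

\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Plane curves of minimal degree with prescribed singularities}, Invent. Math. \textbf{133} (1998), 539--580.

\bibitem[GS]{GS} G.-M.~Greuel, E.~Shustin, \emph{Plane algebraic curves with prescribed singularities}, arXiv:2008.02640.

\bibitem[Lo]{Lo} C.~Lossen, \emph{New asymptotics for the existence of plane curves with prescribed singularities}, Comm. Algebra \textbf{27} (1999), 3263--3282.

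\bibitem[Mi]{Mi} T.~Mignon, \emph{An asymptotic existence theorem for plane curves with prescribed singularities}, arXiv:math/9904097.

\bibitem[Se]{Se} F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Anhang F, Teubner, Leipzig, 1921.

\bibitem[Sh]{Sh} E.~Shustin, \emph{Analytic order of singular and critical points}, Trans. Amer. Math. Soc. \textbf{356} (2004), 953--985.

\bibitem[Tr]{Tr} R.~Treger, \emph{Plane curves with nodes}, Canad. J. Math. \textbf{41} (1989), 193--212.

\end{thebibliography}

\end{document}
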